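\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\at}{\tilde t}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\ls}{\lesssim}

\begin{document}

\title[Sharp decay for semilinear waves on Kerr]{Sharp decay for semilinear waves on subextremal Kerr spacetimes above the Strauss exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
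We determine the late time behavior of small solutions to the wave equation with a power nonlinearity on Kerr backgrounds, for all $|a|<M$ and all real powers $p>1+\sqrt2$. We find the decay rate, compute the leading term, and show that the rate is attained. On Schwarzschild the same asymptotics hold for large defocusing solutions when $\frac{1+\sqrt{17}}2<p<5$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the result}

We study real solutions of
\begin{equation}\label{nlw}
\Box_K\phi=F(\phi),\qquad \phi|_{\at=0}=\phi_0,\qquad \tilde T\phi|_{\at=0}=\phi_1
\end{equation}
on a Kerr background with $|a|<M$, where
\begin{equation}\label{Fdef}
F(z)=\pm|z|^p\quad\text{or}\quad F(z)=\pm|z|^{p-1}z,\qquad p>1+\sqrt2 .
\end{equation}
The slice $\at=0$ crosses the future event horizon, $\tilde T$ is its future unit normal, and the data have compact support.

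Put $\ka=\min\{2,p-2\}$, and let $\tau$ be a retarded time that is regular at the horizon (see Section 2). For small data we prove that the solution is global and that, for some $\de>0$,
\begin{equation}\label{intro1}
|\phi|\ls\frac{\varepsilon}{\la\at\ra\la\tau\ra^{\ka}},\qquad
|\phi-U|\ls\frac{\varepsilon}{\la\at\ra\,\tau^{\ka+\de}}\quad(\tau\ge1).
\end{equation}
Here $U$ is an explicit homogeneous solution of the Minkowski wave equation, determined by the radiation field $\Psi=\lim_{r\to\infty}r\phi$. For example, if $p<4$, then for bounded $r$
\[
\phi=-\frac{2^{p-2}}{4\pi}\Bigl(\iint F(\Psi)\,d\tau\,d\om\Bigr)\tau^{1-p}+O(\tau^{1-p-\de}).
\]
For every $F$ in \eqref{Fdef} the leading term is nonzero on a nonempty open set of data, so the exponent $\ka$ is optimal. This set is also dense, except possibly when $F$ is odd and $p<4$ is not an integer; we leave density open in that case. Finally, smallness can be replaced by a weak a priori decay bound. This gives the same asymptotics for large defocusing solutions on Schwarzschild. The precise statements are Theorems \ref{main}, \ref{sharp} and \ref{large}.

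\subsection{History}

On Minkowski space, John \cite{John} showed that $1+\sqrt2$ is the threshold for small data global existence. The leading term of small radial solutions was computed in \cite{SBCR}. For linear waves on Kerr, local energy decay was proved in \cite{TT} for small $a$ and in \cite{DRS} for $|a|<M$. Price's $t^{-3}$ law was established as an upper bound in \cite{Tat}, \cite{MTT}, and with its leading term in \cite{Hin}, \cite{AAG2}.

For \eqref{nlw}, following the Schwarzschild results \cite{DR1}, \cite{BS}, global existence for $p>1+\sqrt2$ and $|a|\ll M$ was proved in \cite{LMSTW}. Our starting point is the paper of Tohaneanu \cite{Toh}, which proves the first bound in \eqref{intro1} for integers $p\ge3$ and $|a|\ll M$, and predicts that it is optimal. Looi \cite{Looi} obtained such bounds for more general metrics and smooth nonlinearities. Hintz \cite{Hin2} proved global existence and decay for integers $p\geq3$ and all $|a|<M$.

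The closest work on asymptotics is that of Looi and Xiong \cite{LX}. They find the leading term for integer $p\ge3$ on stationary asymptotically flat backgrounds, with a better remainder than ours, and ask whether its coefficient is generically nonzero when $p=3$. Theorem \ref{sharp} answers this for small data on Kerr. A general theory of tails for smooth nonlinearities is due to Luk and Oh \cite{LO}. Gajic and Kehrberger \cite{GK} obtain tails with generically nonzero coefficients for several nonlinear models on Schwarzschild. For large data, Mei, Wei and Yang \cite{MWY} proved $t^{-1+}$ decay for the defocusing equation on Schwarzschild when $\frac{1+\sqrt{17}}2<p<5$, and announced future work on Price's law for large $p$.

To our knowledge the sharp rate was not known for any noninteger power on a black hole background, even when $a=0$, and global existence for all $p>1+\sqrt2$ was known only for small $a$. The obstacle is regularity. The earlier proofs of sharp decay spend many derivatives, in part because of trapping, while our $F$ may fail to be $C^3$. We therefore prove linear estimates that give up an arbitrarily small power of decay but lose almost no derivatives. The exact rate is then recovered by subtracting the leading term.

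Several ingredients are borrowed. The analysis at the trapped set follows the WKB approach of \cite{MMTT}, \cite{TT}; logarithmic losses for such trapping are also known from \cite{WZ}, \cite{Dy}. We use the $r^p$ method of \cite{DR2}, commuted with $r\pa_r$ as in \cite{Sch}, \cite{Mos}, together with a weight of the type introduced in \cite{Al}. Integration in time comes from \cite{AAG1}, see also \cite{GK}. It is the physical space counterpart of the resolvent expansions in \cite{Hin}, \cite{MW}.

Section 2 fixes coordinates and norms and contains the theorems. In Section 3 we reduce the loss in the local energy estimate to an arbitrarily small fraction of a derivative, and in Section 4 we add weights in space and time. Section 5 solves the nonlinear problem with a weak decay rate. Section 6 gives almost sharp linear bounds, and Section 7 computes the profile on Minkowski space. These are combined in Section 8 to obtain the asymptotics. Section 9 shows that the leading term is nonzero.

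\section{The Kerr metric and weighted norms}

\subsection{The Kerr metric}

Let $|a|<M$, and set $\Delta=r^2-2Mr+a^2$, $\rho^2=r^2+a^2\cos^2\theta$ and $r_+=M+\sqrt{M^2-a^2}$. In Boyer--Lindquist coordinates the operator $P=\rho^2\Box_K$ is
\begin{equation}\label{BL}
P=\pa_r\Delta\pa_r-\frac{((r^2+a^2)\pa_t+a\pa_\varphi)^2}{\Delta}+\Delta_\om+2a\pa_t\pa_\varphi+a^2\sin^2\theta\,\pa_t^2 .
\end{equation}
Let $dr^*=(r^2+a^2)\Delta^{-1}dr$. As in \cite{Toh}, we use a function $\at=t+r^*-\mu_0(r)$ that has spacelike level sets and equals $t$ for large $r$. One can take $\mu_0'=1$ near $\{r\le r_+\}$, $\mu_0=r^*$ for large $r$, and a convex combination of the two slopes in between. We also add to $\varphi$ a function of $r$, vanishing for large $r$, that makes it regular at the horizon. Fix $r_e\in[M,r_+)$. We work in $\{r\ge r_e\}$, whose boundary is spacelike and requires no boundary condition.

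The data will be supported in $\{r\le R_1\}$. Choose $R_2$ so large that their domain of influence stays in $\{r<R_2\}$ for $\at\le3$. For $r\ge R_2$ let
\[
\tau_\infty=t-r^*-\frac{a^2\sin^2\theta}{2r}-\frac{M^3}{r^2}+C .
\]
Then $\rho^2g^{-1}(d\tau_\infty,d\tau_\infty)=-4M^3/r+O(r^{-2})$, which is negative after increasing $R_2$. Take $C$ large and let $\tau$ be a regularized minimum of $\at$ and $\tau_\infty$. Its differential is a convex combination of $d\at$ and $d\tau_\infty$, hence timelike. Moreover $\tau=\at$ for $r\le R_2$, $\tau=\tau_\infty$ for very large $r$, and $\tau-\at$ depends only on $(r,\theta)$.

From now on our coordinates are $(\tau,r,\om)$, and we write
\[
y=\log r,\qquad v=\tau+r,\qquad \Lambda=\tau\pa_\tau,\qquad D=\pa_y+1 .
\]
Solutions of \eqref{nlw} are supported in $\{\tau\ge0\}$, where $v\approx\la\at\ra$. With $\Omega$ denoting the rotations of $\Sp$, we use the two families
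\[
Y=\{\pa_\tau,\pa_y,\Omega\},\qquad Z=\{\Lambda,\pa_y,\Omega\}.
\]
For $\tau\ge1$ the translations, rotations and scaling of \cite{Toh} are combinations of the $Z$, with coefficients whose $Z$ derivatives are all bounded.

Let $\cD^k$ be the space of operators $\sum_{|\alpha|\le k}c_\alpha(r,\om)Y^\alpha$ for which all $Y^\beta c_\alpha$ are bounded. In terms of $u=t-r^*$, the operator \eqref{BL} is
\[
\pa_r\Delta\pa_r-2(r^2+a^2)\pa_r\pa_u-2r\pa_u+a^2\sin^2\theta\,\pa_u^2-\frac{4Mar}{\Delta}\pa_u\pa_\varphi-\frac{a^2}{\Delta}\pa_\varphi^2+\Delta_\om .
\]
Passing from $u$ to $\tau_\infty$ cancels the fourth term, so that
\begin{equation}\label{Pflat}
P=P_\flat+r^{-1}E,\qquad P_\flat=-2rD\pa_\tau+\pa_y^2+\pa_y+\Delta_\om,\qquad E\in\cD^2,\quad E1=0 .
\end{equation}
Here $r^{-2}P_\flat$ is the Minkowski wave operator with time $v$ and space variable $x=r\om$. We also write $P=P_0+P_1\pa_\tau+P_2\pa_\tau^2$, where the $P_j$ act in $(r,\om)$ and
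\begin{equation}\label{P012}
P_0\in r^2\Delta_x-2Mr^{-1}\pa_y^2+r^{-2}\cD^2,\qquad P_1\in-2rD+r^{-1}\cD^1,\qquad P_2\in r^{-1}\cD^0 .
\end{equation}

For $0<\ka\le2$ and a function $A$ on $\Sp$, define the profile
\begin{equation}\label{Udef}
U_\ka[A]=-\frac{2^\ka}{4\pi\,\tau^\ka(\tau+2r)^\ka}\int_{\Sp}A(\om')\bigl(\tau+r(1-\om\cdot\om')\bigr)^{\ka-1}d\om' .
\end{equation}
Put $\ell(\ka)=0$ if $\ka<3/2$ and $\ell(\ka)=1$ otherwise.

\begin{theorem}\label{main}
Let $|a|<M$, let $F$ be as in \eqref{Fdef}, and let $\ka=\min\{2,p-2\}$. Let the integer $m\ge0$ and the real number $s$ satisfy
\begin{equation}\label{sm}
s>m+2+\ell(\ka),\qquad\text{and}\quad s<p\ \text{ unless $F$ is a polynomial}.
\end{equation}
For each $R_1$ there are $\varepsilon_0,\de>0$ with the following property. If the data are supported in $\{r_e\le r\le R_1\}$ and
\[
\|\phi_0\|_{H^{s+1}}+\|\phi_1\|_{H^s}\le\varepsilon<\varepsilon_0,
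\]
then \eqref{nlw} has a unique global solution in $H^{s+1}_{loc}$, and the limit $\Psi(\tau,\om)=\lim_{r\to\infty}r\phi$ exists. For $|\alpha|\le m$,
\begin{align}
|Z^\alpha\phi|&\ls\varepsilon\,v^{-1}\la\tau\ra^{-\ka},&&\tau\ge0,\label{mainbd}\\
|Z^\alpha(\phi-U_\ka[A])|&\ls\varepsilon\,v^{-1}\tau^{-\ka-\de},&&\tau\ge1,\label{mainas}
\end{align}
where
\begin{equation}\label{Adef}
A(\om)=\mathbf 1_{p\le4}\int F(\Psi(\tau,\om))\,d\tau+\mathbf 1_{p\ge4}\,2M\int\Psi(\tau,\om)\,d\tau .
\end{equation}
\end{theorem}

The value $m=0$ is allowed for every $p$, and every $m$ is allowed for $F=\pm z^p$ with $p$ an integer. Thus Theorem \ref{main} contains the main theorem of \cite{Toh}. For bounded $r$ it gives
\[
\phi=c\,\tau^{-1-\ka}+O(\tau^{-1-\ka-\de}),\qquad c=-\frac{2^\ka}{4\pi}\int_{\Sp}A\,d\om .
\]

\begin{theorem}\label{sharp}
Let $R_1$ be large and $\varepsilon_0$ small, and let $\mathcal B$ be the ball of data in Theorem \ref{main}. The set $\{c\ne0\}$ is open in $\mathcal B$ and contains arbitrarily small data. It is dense in $\mathcal B$ if $p\ge4$, if $p=3$, or if $F=\pm|z|^p$.
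\end{theorem}

\begin{theorem}\label{large}
Let $F,m,s$ be as in Theorem \ref{main}. Let $\phi\in H^{s+1}_{loc}$ be a global solution of \eqref{nlw} with compactly supported data of any size, and suppose that
\begin{equation}\label{apriori}
|\phi|\le Cr^{-1}\la\tau\ra^{-q}\qquad\text{for some }q>1/p .
\end{equation}
Then \eqref{mainbd}--\eqref{Adef} hold, with $\varepsilon$ replaced by a constant depending on $\phi$.

In particular, they hold for all smooth compactly supported data if $a=0$, $r_e$ is close to $2M$, $F(z)=|z|^{p-1}z$ and $\frac{1+\sqrt{17}}2<p<5$.
\end{theorem}

\subsection{Weighted norms}

We use two scales of Sobolev spaces of real order $s\ge0$. The norm $\|\cdot\|_s$ is the usual $H^s$ norm on the cylinder with coordinates $(\tau,y,\om)$, and measures $Y$ derivatives. The space $H^s_Z$ is the usual $H^s$ space in the coordinates $(\log\tau,y,\om)$, and measures $Z$ derivatives. It is used only for functions vanishing for $\tau\le1$. For these,
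\begin{equation}\label{YZ}
\|\tau^{1/2}u\|_{H^k_Z}\approx\sum_{i\le k}\|\Lambda^iu\|_{k-i}\quad(k=0,1,\dots),\qquad\quad \|u\|_s\ls\|\tau^{1/2}u\|_{H^s_Z}.
\end{equation}

Our weights are products of powers of $\tau,r,v$, or sums of such products. If $w_0\ls w_1$, then multiplication by $w_0/w_1$ is bounded on both scales. Localizing to unit boxes and using H\"older's inequality, we obtain
\begin{equation}\label{interp}
\|w_0^{1-\vartheta}w_1^\vartheta u\|_{H_Z^{(1-\vartheta)s_0+\vartheta s_1}}\ls\|w_0u\|_{H^{s_0}_Z}^{1-\vartheta}\|w_1u\|_{H^{s_1}_Z}^{\vartheta},\qquad0\le\vartheta\le1 .
\end{equation}

The letter $\nu$ always denotes an arbitrarily small positive number, on which constants may depend. For $s>0$ we write
\[
u\in\cO^s(w)\quad\Longleftrightarrow\quad u=0\text{ for }\tau\le1,\ \text{ and }\ \|v^{-\nu}w^{-1}u\|_{H_Z^{s-\nu}}<\infty\ \text{ for all small }\nu>0 .
\]
Because of the factor $v^{-\nu}$, it is enough to check this uniformly on unit boxes. For functions of $(r,\om)$ alone we use the same notation, with $r$ in place of $v$ and no support condition. All linear statements about these classes come with estimates: each seminorm of the output is bounded by a seminorm of the input.

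If $f$ vanishes in the far past, $Gf$ denotes the forward solution of $P\phi=f$. Both $\tau$ and $\at$ are time functions, so $Gf$ on a sublevel set of either one depends only on $f$ on that set.

We rely on three known results. The first is used only to justify limits and integrations by parts. By \cite[Theorem 1.2 and Section 4]{Hin},
\begin{equation}\label{price}
|Y^\alpha Gf|\le C_{\alpha,f}\,r^{-1}\la\tau\ra^{-2}\qquad\text{for }f\in C_c^\infty .
\end{equation}

The second is local energy decay \cite{DRS}, in the inhomogeneous form of \cite[Theorem 3.1]{DHRT2}; see also \cite[Theorem D.1]{DHRT1}. There is a compact interval $I\subset(r_+,\infty)$ such that for integers $k\ge0$, $\de>0$, large $R$, $f\in C_c^\infty$ and $\phi=Gf$,
\begin{equation}\label{BB}
\|\phi\|^2_{H^{k+1}(r\le R,\ r\notin I)}+\|\phi\|^2_{H^k(r\le R)}\ls\|r^\de f\|_k^2+\|f\|_k\|\phi\|_{H^{k+1}(r\le R)} .
\end{equation}
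All norms here are spacetime norms. To get this form from the cited one, start before the support of $f$ and apply Cauchy--Schwarz to the source terms in the far region. The cited estimate reaches slightly inside the horizon. It extends to $r=r_e$ by the energy estimate on the spacelike level sets of $r$.

The third is the composition estimate $\|F(u)\|_{H^s}\ls\|u\|_{L^\infty}^{p-1}\|u\|_{H^s}$ on $\R^4$. It holds for $0<s<p$ by \cite[Section 5.4.3]{RS}, and for all $s>0$ if $F$ is a polynomial. After localization it gives
\begin{equation}\label{moser}
\|w_0^{p-1}w_1F(u)\|_{H^s_Z}\ls\|w_0u\|_{L^\infty}^{p-1}\|w_1u\|_{H^s_Z}.
\end{equation}
Also, $F\in C^2$, and for $s>2$ the space $H^s$ embeds in $L^\infty\cap W^{1,4}$, whose elements are multipliers on $H^1$. Hence
\begin{equation}\label{diff}
\|F(u)-F(u')\|_{H^1_Z}\ls(\|u\|_{H^s_Z}+\|u'\|_{H^s_Z})^{p-1}\|u-u'\|_{H^1_Z}.
\end{equation}

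\section{Local energy decay with a small loss}

In this section we remove the degeneracy from \eqref{BB} at the cost of $\nu$ derivatives.

\begin{proposition}\label{LE}
For integers $k\ge0$, $\de>0$, $R<\infty$ and $f\in C_c^\infty$,
\begin{equation}\label{LEest}
\|Gf\|_{H^{k+1}(r\le R)}\ls\|r^\de f\|_{k+\nu}.
\end{equation}
\end{proposition}

We start with a one dimensional estimate. Unlabeled norms in this section are $L^2$ norms.

\begin{lemma}\label{ode}
Let $V\in C^2(\R)$ satisfy $V(0)=0$, $|V''|\le C_0$ and $xV'(x)\ge x^2/C_0$. Let $z\in\R$ and $\mu\ge2$. If $u\in H^2$ is supported in $|x|\le C_0$ and $g=u''+\mu^2(z+V)u$, then
\[
\|u\|\ls\mu^{-1}\log\mu\,\|g\|,
\]
with a constant depending only on $C_0$.
\end{lemma}

\begin{proof}
Put $q=\mu^2(z+V)$ and $L=\mu^{-1}\log\mu$. Where $q>0$, let $u_1=q^{1/4}u$ and $u_2=q^{-1/4}u'-(q^{-1/4})'u$. Then
\[
u_1'=q^{1/2}u_2,\qquad u_2'=-q^{1/2}u_1+q^{-1/4}g-q^{-1/4}(q^{-1/4})''u_1 .
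\]
Suppose that $q>0$ on $[x_0,C_0]$ and that
\begin{equation}\label{wkb}
\int_{x_0}^{C_0}|q''|q^{-3/2}+|q'|^2q^{-5/2}\,dx\ls1,\qquad\int_{x_0}^{C_0}q^{-1/2}dx\ls L .
\end{equation}
Gronwall's inequality for $(|u_1|^2+|u_2|^2)^{1/2}$, started at $C_0$, then gives
\begin{equation}\label{wkb2}
|u_1|+|u_2|\ls L^{1/2}\|g\|\ \text{ on }[x_0,C_0],\qquad\|u\|_{L^2(x\ge x_0)}\ls L\|g\| .
\end{equation}
If $z\ge1/\mu$, then $q\approx\mu^2(z+x^2)$, so \eqref{wkb} holds with $x_0=-C_0$ and we are done.

Let $z<1/\mu$. Let $x_-\le0\le x_+$ be the zeros of $q$ if $z<0$, and put $x_\pm=0$ otherwise. Set $d=(\mu^2x_++\mu^{3/2})^{-1/3}$, so that $d^2\le1/\mu$ and $\mu^2(x_++d)d\approx d^{-2}$. For $x\ge x_++d$ we have
\[
q\gtrsim\mu^2x(x-x_+)\gtrsim d^{-2},\qquad|q'|\ls\frac q{x-x_+},\qquad|q''|\ls\frac q{(x-x_+)^2}.
\]
Thus \eqref{wkb} holds with $x_0=x_++d$, unless $x_0\geq C_0$, in which case $u$ vanishes for $x\ge x_0$. On $|x-x_+|\le d$ we have $|q|\ls d^{-2}$. Solving the equation on this interval from the right and using \eqref{wkb2}, we get $|u|+d|u'|\ls(dL)^{1/2}\|g\|$ there. Therefore
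\[
\|u\|_{L^2(x\ge x_+-d)}\ls L\|g\|,\qquad|uu'|(x_+)\ls L\|g\|^2 .
\]
The same argument applies on the left. On the part of $[x_-,x_+]$ not yet covered we have $-q\gtrsim\mu$. Multiplying the equation by $\bar u$ gives
\[
\int_{x_-}^{x_+}|q||u|^2dx\ls L\|g\|^2+\|g\|\|u\| .
\]
Altogether $\|u\|^2\ls L^2\|g\|^2+\mu^{-1}\|g\|\|u\|$, and the lemma follows.
\end{proof}

\begin{lemma}\label{trap}
Let $J\subset(r_+,\infty)$ be a compact interval and $\lambda\ge2$. If $w\in H^{k+2}$ is supported in $\{r\in J\}$ and has time frequencies $|\sigma|\le\lambda$, then
\[
\|w\|_{k+1}\ls\log\lambda\,(\|Pw\|_k+\|w\|_k).
\]
\end{lemma}

\begin{proof}
We may use Boyer--Lindquist coordinates. By \eqref{BL}, $P$ differs from the elliptic operator $\pa_r\Delta\pa_r+\Delta_\om+\pa_t^2$ by terms containing only the commuting fields $\pa_t,\pa_\varphi$. So the general case follows from the case $k=0$, applied to $\pa_t^i\pa_\varphi^jw$.

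On functions proportional to $e^{-i\sigma t+in\varphi}$ we have $P=\pa_r\Delta\pa_r+H^2/\Delta-\mathcal K$, where
\[
H=(r^2+a^2)\sigma-an,\qquad\mathcal K=-\frac1{\sin\theta}\pa_\theta\sin\theta\,\pa_\theta+\frac{(n-a\sigma\sin^2\theta)^2}{\sin^2\theta}.
\]
The quadratic forms of $\sigma^2+\mathcal K$ and $\sigma^2-\Delta_\om$ are comparable. Expand in eigenfunctions of $\mathcal K$, with eigenvalues $K\ge0$, and put $\mu^2=\sigma^2+K$. Then $|n|\ls\mu$. Each coefficient $u(r)$ of $w$ solves
\[
(\Delta u')'+\mu^2Wu=g,\qquad W=\mu^{-2}(H^2/\Delta-K),
\]
where $g$ is the corresponding coefficient of $Pw$. Multiplying by $\bar u$ gives $\|u'\|\ls(1+\mu)\|u\|+\|g\|$. By Plancherel it remains to show that
\begin{equation}\label{mode}
\mu\|u\|\ls\log\lambda\,(\|g\|+\|u\|)\qquad\text{for }\mu\ge2 .
\end{equation}

We claim that if $H\not\equiv0$, then every critical point of $W$ in $r>r_+$ is a nondegenerate minimum. At such a point
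\[
\mu^2\Delta W''=2H'^2+2HH''-2H^2/\Delta .
\]
If $H=0$ there, then $\sigma\ne0$ and the right side is $8r^2\sigma^2$. Otherwise $H'=H\Delta'/(2\Delta)$ and $H''=H'/r$, so the right side is
\[
\frac{H^2}{2\Delta^2}\Bigl(4(M^2-a^2)+\frac{2\Delta\Delta'}r\Bigr)>0 .
\]
This proves the claim. It follows that there is at most one critical point. In both cases $H'\neq0$, so there is none if $\sigma=0$.

With $dx=\Delta^{-1/2}dr$, the function $\tilde u=\Delta^{1/4}u$ solves $\tilde u_{xx}+\mu^2W\tilde u=O(|g|+|u|)$. The parameters $(\sigma/\mu,n/\mu,K/\mu^2)$ lie in a compact set, so it suffices to prove \eqref{mode} near each point of that set. There are three cases.

(i) $H\equiv0$ at the point. Then $W=-1$, so $W\le-1/2$ on $J$ for nearby parameters. We multiply by $\bar{\tilde u}$.

(ii) $W'\ne0$ on $J$. Multiplying by $\bar{\tilde u}_x$ gives $\mu^2\|u\|^2\ls(\|g\|+\|u\|)\|\tilde u_x\|$, which implies \eqref{mode}.

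(iii) $W$ has a nondegenerate minimum in $J$. For nearby parameters the minimum persists, and $\mu\ls|\sigma|\le\lambda$. We translate the minimum to $x=0$ and modify $W$ outside a neighborhood of $J$. Then Lemma \ref{ode} applies with a uniform $C_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{LE}]
Let $\phi_\lambda$ and $f_\lambda$, $\lambda=2,4,\dots$, be the Littlewood--Paley pieces in $\tau$ of $\phi=Gf$ and $f$. They satisfy \eqref{BB}. To see this, approximate the convolution kernel in $L^1$ by compactly supported ones, and note that all norms are finite by \eqref{price}.

Take $R$ large, and let $X=\|\phi_\lambda\|_{H^{k+1}(r\le R)}$ and $N=\|r^\de f_\lambda\|_k$. Apply Lemma \ref{trap} to $\zeta(r)\phi_\lambda$, where $\zeta=1$ near $I$. The commutator $[P,\zeta]\phi_\lambda$ is controlled by \eqref{BB}, so
\[
X^2\ls(\log\lambda)^2(N^2+NX).
\]
Hence $X\ls(\log\lambda)^2N$. Square summation gives \eqref{LEest}.
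\end{proof}

\section{$r^p$ estimates}

We first add weights in $r$.

\begin{proposition}\label{rp}
Let $0<\ga<1$, $0<\de\le\min\{\ga,1-\ga\}$, $s\ge0$, $f\in C_c^\infty$ and $\phi=Gf$. Then
\begin{equation}\label{rp1}
\|r^\ga\phi\|_{s+1}+\|r^{1-\de}\pa_\tau\phi\|_s\ls\|r^\ga f\|_{s+\nu}.
\end{equation}
If in addition $\ga\ge\frac12+\de$, then
\begin{equation}\label{rp2}
\|r^\ga\phi\|_{s+1}+\|r^{\ga+\frac12}\la\tau\ra^{-\frac12-\de}D\phi\|_s\ls\|r^{\ga-\frac12}\la\tau\ra^{\frac12+\de}f\|_{s+\nu}.
\end{equation}
\end{proposition}

\begin{proof}
By complex interpolation we may take $s=k$ to be an integer. Both right sides dominate $\|r^\de f\|_{k+\nu}$, so \eqref{LEest} handles any bounded range of $r$.

Let $\zeta(r)$ vanish for $r\le R_0$ and equal $1$ for $r\ge2R_0$, with $R_0$ large. The function $\psi=\zeta r\phi$ solves $\tilde P\psi=h$, where $h=\zeta rf+r[P,\zeta]\phi$ and
\[
\tilde P=\tilde P_\flat+r^{-1}\tilde E,\qquad\tilde P_\flat=-2r\pa_y\pa_\tau+\pa_y^2-\pa_y+\Delta_\om,\qquad\tilde E\in\cD^2 .
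\]
Let $u=\pa_y^jX^\alpha\psi$, where $X\in\{\pa_\tau,\Omega\}$ and $j+|\alpha|\le k$. Apply $(\pa_y-1)^jX^\alpha$ to the equation. Since $(\pa_y-1)r=r\pa_y$, we get
\begin{equation}\label{comm}
(\tilde P-j\pa_y)u=(\pa_y-1)^jX^\alpha h+j\Delta_\om\pa_y^{j-1}X^\alpha\psi+j\,O(|Y^{\le j+|\alpha|}\psi|)+O(r^{-1}|Y^{\le k+1}\psi|).
\end{equation}

We use the multiplier
\[
V=b(\tau)r^{2\ga-2}\pa_y+r^{-1-2\de}\pa_\tau,\qquad b(\tau)=1+\int_\tau^\infty\la\tau'\ra^{-1-2\de}d\tau' .
\]
Integration by parts with respect to $d\tau\,dy\,d\om$ gives
\[
\begin{split}
-\int(\tilde P_\flat-j\pa_y)u\cdot Vu=\int&\ |b'|r^{2\ga-1}u_y^2+b\,r^{2\ga-2}\bigl((\ga+j)u_y^2+(1-\ga)|\nabla_\om u|^2\bigr)\\
&+2\de r^{-2\de}u_\tau^2+(j-2\de)r^{-1-2\de}u_yu_\tau .
\end{split}
\]
Here and below we integrate over $r\le R$ and let $R\to\infty$. By \eqref{price} the boundary terms are $O(R^{2\ga-2}+R^{-2\de})$. By Hardy's inequality in $y$, the nonnegative terms control $N(u)^2$, where
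\[
N(u)=\|r^{\ga-1}Y^{\le1}u\|_0+\|r^{-\de}u_\tau\|_0+\|r^{\ga-\frac12}\la\tau\ra^{-\frac12-\de}u_y\|_0 .
\]
The last term of the identity is $O(R_0^{-\ga})N(u)^2$. Since $\tilde E$ has real coefficients, the usual integration by parts also gives
\[
\Bigl|\int r^{-1}\tilde Eu\cdot Vu\Bigr|\ls\int(r^{2\ga-3}+r^{-2-2\de})|Y^{\le1}u|^2\ls R_0^{-\ga}N(u)^2 .
\]
Thus $N(u)^2\ls\int|(\tilde P-j\pa_y)u|\,|Vu|$ for large $R_0$. For any $g$, Cauchy--Schwarz gives
\[
\int|g||Vu|\ls N(u)\|r^{\ga-1}g\|_0,\qquad\int|g||Vu|\ls N(u)\|r^{\ga-\frac32}\la\tau\ra^{\frac12+\de}g\|_0,
\]
the second inequality being valid for $\ga\ge1/2$.

For the term containing $h$ in \eqref{comm}, we use the first inequality when proving \eqref{rp1} and the second when proving \eqref{rp2}. For the remaining terms we use the first. The second and third terms of \eqref{comm} are then controlled by induction on $(j+|\alpha|,j)$ in lexicographic order, because $\Delta_\om=\sum\Omega_i^2$. The last term contributes $R_0^{-1}\sum_uN(u)$, which is absorbed at the end. Since $\pa_y(r\phi)=rD\phi$, both estimates follow.
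\end{proof}

By density and finite speed of propagation, \eqref{rp1} and \eqref{rp2} hold for every $f$ supported in $\{\tau\ge1\}$ for which the right side is finite. All sources will have this support from now on. We next trade weights in $r$ for weights in $\tau$.

\begin{proposition}\label{base}
Let $0<\ka<\frac12$, $s>0$, $f\in\cO^s(\tau^{-1}v^{-\ka})$ and $\phi=Gf$. Then
\begin{equation}\label{baseest}
Y^{\le1}\phi\in\cO^s(\tau^{-1-\ka}),\qquad\Lambda^{\le1}\phi\in\cO^s(r^{-1}\tau^{-\ka}).
\end{equation}
Moreover, there is a function $\Psi(\tau,\om)$ such that for each $0<s'<s$ and some $\eta>0$ depending on $s'$,
\begin{equation}\label{rad}
\Psi\in\cO^{s'}(\tau^{-\ka}),\qquad r\phi-\Psi\in\cO^{s'}\bigl(\tau^{-\ka}(\tau/r)^\eta\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $\frac12<\ga<1$, let $\de$ be small, and put $\beta=\ga-2\de$. By \eqref{Pflat},
\[
P(\tau^\beta\phi)=\tau^\beta f-2\beta\tau^{\beta-1}rD\phi+r^{-1}[E,\tau^\beta]\phi .
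\]
Apply \eqref{rp1} with $\de$ in place of $\ga$. For any $\sigma\ge0$ we obtain
\[
\|\tau^\beta\phi\|_{\sigma+1}+\|r^{1-\de}\pa_\tau(\tau^\beta\phi)\|_\sigma\ls\|r^\de\tau^\beta f\|_{\sigma+\nu}+\|r^{1+\de}\tau^{\beta-1}D\phi\|_{\sigma+\nu}+\|\phi\|_{\sigma+1+\nu}.
\]
The last two terms are controlled by \eqref{rp2}, because
\[
r^{1+\de}\tau^{\beta-1}=r^\ga\tau^{-\de}(r/\tau)^{1+\de-\ga}\le r^\ga+r^{\ga+\frac12}\tau^{-\frac12-\de}.
\]
On the left we use Hardy's inequality $\|\tau^{-1}u\|_\sigma\ls\|\pa_\tau u\|_\sigma$, valid for $u$ supported in $\{\tau\ge1\}$. Replacing $\ga$ by $\ga-\de$ and taking $\de\ll\nu$, we arrive at the case $i=0$ of
\begin{equation}\label{timew}
\|v^{\ga-\nu}\Lambda^i\phi\|_{\sigma+1-i}+\|v^{-\nu}r\tau^{\ga-1}\Lambda^{\le1}\Lambda^i\phi\|_{\sigma-i}\ls\sum_{l\le i}\|v^{\ga-\frac12}\tau^{\frac12}\Lambda^lf\|_{\sigma+\nu-l},\qquad i\le\sigma .
\end{equation}

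For $i\ge1$ we use the identity $[P,\Lambda]=P-P_0+P_2\pa_\tau^2$. It gives
\[
P\Lambda^i\phi=(\Lambda+1)^if+\sum_{l<i}E_l\Lambda^l\phi,\qquad E_l\in\cD^2 .
\]
Apply the case $i=0$ to this equation, with $(\ga-\nu,\sigma-i)$ in place of $(\ga,\sigma)$. Since $v^{\ga-\nu-1/2}\tau^{1/2}\le v^{\ga-\nu}$ and $2-i\le1-l$, the terms $E_l\Lambda^l\phi$ are bounded by the earlier cases at regularity $\sigma+\nu$. As $\nu$ is arbitrary, \eqref{timew} follows by induction.

Now take $\ga=\ka+\frac12$. For integer $\sigma$, \eqref{timew} and \eqref{YZ} give
\[
\|v^{-\nu}\tau^{1+\ka}Y^{\le1}\phi\|_{H^\sigma_Z}+\|v^{-\nu}r\tau^\ka\Lambda^{\le1}\phi\|_{H^\sigma_Z}\ls\|\tau v^\ka f\|_{H^{\sigma+\nu}_Z}.
\]
This extends to real $\sigma\ge0$ by interpolation. Using it with $(\ka-\nu,s-2\nu)$ in place of $(\ka,\sigma)$ proves \eqref{baseest}.

For \eqref{rad}, let $\psi=r\phi$ and $d(\tau,y,\om)=\psi(\tau,y+1,\om)-\psi(\tau,y,\om)$. By \eqref{rp2}, $v^{-\nu}r^\ka\pa_y\psi\in H^0_Z$, and hence $v^{-\nu}r^\ka d\in H^0_Z$. By \eqref{baseest}, $d\in\cO^s(\tau^{-\ka})$. Then \eqref{interp} gives $d\in\cO^{s'}(\tau^{-\ka}(\tau/r)^\eta)$ with $\eta=\ka(1-s'/s)$. We sum the translates of $d$ in $y$. The limit $\Psi$ is independent of $y$ by the bound on $\pa_y\psi$.
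\end{proof}

\section{A first bound for the nonlinear problem}

The condition $p>1+\sqrt2$ says that $1/p<p-2$. We can therefore fix $q$ and $\eta_0>0$ with
\begin{equation}\label{q}
\frac1p<q<\min\Bigl\{\frac12,p-2\Bigr\},\qquad p\eta_0<\min\{1,p-2\}-q .
\end{equation}
Define
\[
\|w\|_{X^\sigma}=\|v^{1-\eta_0}\tau^qw\|_{H^\sigma_Z},\qquad\|f\|_{N^\sigma}=\|\tau v^qf\|_{H^\sigma_Z}.
\]
If $f\in N^\sigma$ with $\sigma>0$, then \eqref{baseest} shows that $Gf$ lies in both $\cO^\sigma(v^{-1}\tau^{-q})$ and $\cO^{\sigma+1}(1)$. By \eqref{interp}, with $\vartheta$ small,
\begin{equation}\label{lin}
\|Gf\|_{X^\sigma}\ls\|f\|_{N^\sigma}.
\end{equation}
This estimate loses no derivatives. By \eqref{q} we also have $\tau v^qr^2\ls(v^{1-\eta_0}\tau^q)^p$. So \eqref{moser}, \eqref{diff} and the homogeneity of $F$ give
\begin{equation}\label{nonlin}
\begin{split}
\|\rho^2F(w)\|_{N^s}&\ls\|w\|_{X^s}^p,\\
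\|\rho^2(F(w)-F(w'))\|_{N^1}&\ls(\|w\|_{X^s}+\|w'\|_{X^s})^{p-1}\|w-w'\|_{X^1}.
\end{split}
\end{equation}

Let $\chi_0(\tau)$ be a smooth cutoff that vanishes for $\tau\le3/2$ and equals $1$ for $\tau\ge2$. If $\phi$ solves \eqref{nlw}, then $w=\chi_0\phi$ solves
\begin{equation}\label{fix}
w=Gf,\qquad f=f_0+\rho^2F(w),\qquad f_0=[P,\chi_0]\phi+\rho^2\bigl(\chi_0F(\phi)-F(\chi_0\phi)\bigr).
\end{equation}
The term $f_0$ is supported in $\{3/2\le\tau\le2,\ r\le R_2\}$.

\begin{proposition}\label{exist}
Under the hypotheses of Theorem \ref{main} the solution is global, and $\|w\|_{X^s}+\|f\|_{N^s}\ls\varepsilon$. Under the hypothesis \eqref{apriori} of Theorem \ref{large}, these norms are finite if $q$ is close enough to $1/p$.
\end{proposition}

\begin{proof}
For small data, the standard local theory and the composition estimate give a solution on $\{0\le\at\le3\}$ of size $O(\varepsilon)$ in $H^{s+1}$. This defines $f_0$, with $\|f_0\|_{N^s}\ls\varepsilon$. By \eqref{lin} and \eqref{nonlin}, the map $w\mapsto G(f_0+\rho^2F(w))$ preserves a ball of radius $C\varepsilon$ in $X^s$. It is a contraction for the $X^1$ distance, in which the ball is complete. The fixed point lies in $H^{s+1}_{loc}$, since $f\in H^s_{loc}$. Locally bounded solutions are unique by the energy estimate. Hence the fixed point equals $\chi_0\phi$ for $\tau\le3$, and continues $\phi$ globally.

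Now assume \eqref{apriori}, and decrease $q$ so that \eqref{q} holds. For large $T$ let
\[
B(T)=\inf\{\|\tilde w\|_{X^s}:\ \tilde w=w\text{ on }\{\at<T\}\}.
\]
This is finite, since $\{\at\le T,\ \tau\ge1\}$ is compact. In the coordinates $(\log\tau,y,\om)$ the hypersurfaces $\{\at=T\}$ are uniformly smooth, because near them $\log\at$ has bounded derivatives and a gradient bounded below. A higher order reflection across $\{\at=T\}$, followed by cutoffs, thus gives an extension $\tilde w$ with
\[
\|\tilde w\|_{X^s}\ls B(T),\qquad|\tilde w|\ls r^{-1}\tau^{-q},
\]
uniformly in $T$. By \eqref{q},
\[
\tau v^qr^2(r^{-1}\tau^{-q})^{p-1}\ls v^{1-2\eta_0}\tau^q .
\]
So \eqref{moser} gives $\|\rho^2F(\tilde w)\|_{N^s}\ls\|v^{-\eta_0}\tilde w\|_{X^s}$. By causality, $G(f_0+\rho^2F(\tilde w))=w$ on $\{\at<T\}$. We use \eqref{lin} and split at $v\approx T_0\ll T$ to get
\[
B(T)\le C(T_0)+CT_0^{-\eta_0}B(T).
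\]
For large $T_0$ this bounds $B(T)$ independently of $T$. Thus $w\in X^s$, and $f\in N^s$ by \eqref{nonlin}.
\end{proof}

\section{Improved bounds by integration in time}

We now extend Proposition \ref{base} to all $\ka\le2$. The first step is to invert the stationary operator. For a function $h(r,\om)$ let
\[
Q[h]=-\frac1{4\pi}\int_{r>r_+}h\,dr\,d\om .
\]
We use a standard property of the flat Laplacian for large $r$. If $1<\beta<3$, then
\begin{equation}\label{lap}
u\in\cO^{s+2}(r^{-1}),\quad r^2\Delta_xu\in\cO^s(r^{-\beta})\quad\Longrightarrow\quad u\in Qr^{-1}+B_1(\om)r^{-2}+\cO^{s+2}(r^{-\beta}),
\end{equation}
where $Q$ is a constant and $B_1$ is a spherical harmonic of degree one. It follows by taking the Laplace transform in $y$ and moving the contour past the poles of $(\xi^2+\xi+\Delta_\om)^{-1}$ at $\xi=-1,-2$.

\begin{lemma}\label{stat}
The operator $P_0$ has a linear right inverse $G_0$ with the following properties for $s>0$. If $1<\ka\le2$ and $h\in\cO^s(r^{-\ka})$, then
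\begin{equation}\label{stat1}
G_0h\in Q[h]r^{-1}+\cO^{s+1}(r^{-\ka}).
\end{equation}
If $h\in c_0r^{-2}+\cO^s(r^{-2-\de})$, with $c_0$ constant and $0<\de<1$, then
\begin{equation}\label{stat2}
G_0h\in Q[h]r^{-1}+B(\om)r^{-2}+\cO^{s+1}(r^{-2-\de}),
\end{equation}
where $B-\frac12c_0-MQ[h]$ is a spherical harmonic of degree one.
\end{lemma}

\begin{proof}
Fix, for the rest of the paper, $\chi\in C_c^\infty((1,2))$ with $\int\chi=1$. For $h\in C_c^\infty$ put $G_0h=\int G(\chi(\tau)h)\,d\tau$. By \eqref{price} the integral converges and $P_0G_0h=h$. Convolve $G(\chi h)$ in $\tau$ with $\chi(\cdot/L)$, apply \eqref{rp1}, divide by $L^{1/2}$, and let $L\to\infty$. By Plancherel's theorem,
\[
\|r^\ga G_0h\|_{H^{\sigma+1}}\ls\|r^\ga h\|_{H^{\sigma+\nu}},\qquad0<\ga<1,\quad\sigma\geq0,
\]
with norms taken in $(y,\om)$. So $G_0$ extends by density, and $u=G_0h\in\cO^{s+1}(r^{-1})$ for $h$ as in the lemma.

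For large $r$ the operator $P_0$ is uniformly elliptic in $(y,\om)$, so $u\in\cO^{s+2}(r^{-1})$ there. By \eqref{P012} and \eqref{lap} we get \eqref{stat1} with some constant $Q$. By \eqref{BL}, the spherical means of $u$ and $h$ satisfy $(\Delta u_0')'=h_0$. Integrating from $r_+$ to $\infty$ shows that $Q=Q[h]$.

In the second case we insert this expansion into \eqref{P012} and find
\[
r^2\Delta_xu\in(c_0+2MQ)r^{-2}+\cO^s(r^{-2-\de}).
\]
Since $r^2\Delta_xr^{-2}=2r^{-2}$, another application of \eqref{lap} gives \eqref{stat2}.
\end{proof}

Write $\bar f=\int f\,d\tau$. If $f\in\cO^s(\tau^{-1-\de}v^{-\ka})$ with $\ka>0$ and $\de\ge0$, then
\begin{equation}\label{split}
f=\chi\bar f+\pa_\tau g,\qquad\bar f\in\cO^s(r^{-\ka}),\qquad g\in\cO^s(\tau^{-\de}v^{-\ka}).
\end{equation}
Indeed, take $g=\int_1^\tau(f-\chi\bar f)$. For $\tau\ge2$ it equals $-\int_\tau^\infty f$, which is an integral of translates of $\tau f$ in $\log\tau$. The bounds follow from Minkowski's inequality. If $1<\ka\le2$ and $u=G_0\bar f$, then
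\begin{equation}\label{timeint}
Gf=\chi u+\pa_\tau G\tilde g,\qquad\tilde g=g-\chi P_1u-\chi'P_2u,
\end{equation}
as one checks by applying $P$ to both sides.

We measure solutions in the classes
\[
\cX^s_\ka=\{\phi\in\cO^s(r^{-1}\tau^{-\ka}):\ Y^{\le1}\phi\in\cO^{s-1}(\tau^{-1-\ka})\}.
\]
The operator $\pa_\tau=\tau^{-1}\Lambda$ maps $\cX^s_\ka$ to $\cX^{s-1}_{\ka+1}$. Moreover,
\begin{equation}\label{sob}
\phi\in\cX^s_\ka,\quad s>m+2\quad\Longrightarrow\quad|Z^\alpha\phi|\ls v^{\nu-1}\tau^{-\ka},\quad|\alpha|\le m .
\end{equation}
For $r\ge\tau$ this is the Sobolev embedding. For $r\le\tau$, the second condition controls $Z^\alpha\phi$ and its $(y,\om)$ gradient in $H^{1+}$ on unit boxes. This bounds $Z^\alpha\phi$ in $H^{1/2+}_{\log\tau}H^{3/2+}_{y,\om}\subset L^\infty$.

\begin{proposition}\label{almost}
Let $s>2$.

i) If $0<\ka\le2$ and $f\in\cO^s(\tau^{-1}v^{-\ka})$, then $Gf\in\cX_\ka^{s-\ell(\ka)}$.

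ii) If $\ka>0$, $0<\de\le1$, $\ka+\de<\frac52$ and $g\in\cO^s(\tau^{-\de}v^{-\ka})$, then $\pa_\tau Gg\in\cX_{\ka+\de}^{s-\ell(\ka+\de)}$.
\end{proposition}

\begin{proof}
We first take $\de=1$ in ii). For $\ka<\frac12$ both parts follow from \eqref{baseest}.

Let $1<\ka\le2$, and let $f$ be as in i). Since $Dr^{-1}=0$, \eqref{P012} and \eqref{stat1} give $P_1u,P_2u\in\cO^s(r^{1-\ka})$. Hence in \eqref{timeint} we have $\tilde g\in\cO^s(\tau^{-1}v^{1-\ka})$ and $\chi u\in\cX^s_\ka$. So ii) for $\ka-1$ implies i) for $\ka$. In particular i) holds for $1<\ka<\frac32$.

Let $\frac12\le\ka\le1$. To estimate $Gf$ where $\tau\approx T$, split $f$ smoothly into parts supported in $v\le2T$ and $v\ge T$. These are bounded in
\[
T^{\frac54-\ka}\cO^s(\tau^{-1}v^{-\frac54})\quad\text{and}\quad T^{\frac14-\ka}\cO^s(\tau^{-1}v^{-\frac14})
\]
respectively, uniformly in $T$. The cases $\frac54$ and $\frac14$ then give the required bound.

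We now have i) for all $\ka<\frac32$. Differentiating in $\tau$ gives ii) for $\frac12\le\ka<\frac32$. This in turn gives i) for $\frac32\le\ka\le2$.

Finally let $\de<1$. Put $\ka_1=\ka+\de-1$ if this is positive, and $\ka_1=\min\{\ka,\frac14\}$ otherwise. To estimate $Gg$ where $\tau\approx T$, we may cut off $g$ to $\tau\ls T$. There
\[
\tau^{-\de}v^{-\ka}\ls T^{\ka_1+1-\ka-\de}\,\tau^{-1}v^{-\ka_1},
\]
and we apply ii) with the parameters $(\ka_1,1)$.
\end{proof}

\section{The profile on Minkowski space}

Let $0<\ka\le2$, $\tau\ge1$ and $r\ge r_e$. In \eqref{Udef}, rotations can be moved onto $A$, while $\Lambda$ and $\pa_y$ multiply the positive kernel by bounded factors. The integral of the kernel over $\Sp$ is comparable to $v^{\ka-1}$. Therefore
\begin{equation}\label{Ubd}
|Z^\alpha U_\ka[A]|\ls\|A\|_{C^{|\alpha|}}\,v^{-1}\tau^{-\ka}.
\end{equation}
With $z=\tau/r$, the function $r\tau^\ka U_\ka[A]$ is a constant multiple of
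\[
(2+z)^{-\ka}\int A(\om')(z+1-\om\cdot\om')^{\ka-1}d\om' .
\]
Applying a positive power of $z\pa_z$ gains a factor $O(z^\eta(1-\om\cdot\om')^{-\eta})$ in the integrand. Hence
\begin{equation}\label{Urad}
|Z^\alpha\pa_y(rU_\ka[A])|\ls\|A\|_{C^{|\alpha|}}\,\tau^{-\ka}(\tau/r)^\eta,\qquad r\ge\tau,\quad0<\eta<\min\{\ka,1\}.
\end{equation}

The next lemma shows that this profile is produced by a source concentrated on an outgoing cone. Let
\[
f_A=\chi(\tau)r^{-\ka}A(\om).
\]

\begin{lemma}\label{flat}
For smooth $A$ there is a solution of $P_\flat\phi_\flat=f_A$ that vanishes for $\tau\le1$ and satisfies
\begin{equation}\label{flat1}
|Z^\alpha(\phi_\flat-U_\ka[A])|\ls v^{-1}\tau^{-\ka-1}.
\end{equation}
Moreover,
\begin{equation}\label{flat2}
Gf_A=\phi_\flat-Ge,\qquad e=(P-P_\flat)\phi_\flat,\qquad|Z^\alpha e|\ls v^{-2}\tau^{-\ka}.
\end{equation}
For each $\alpha$ the constants are bounded by some norm $\|A\|_{C^N}$.
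\end{lemma}

\begin{proof}
Let $b(x)$ be a smooth function on $\R^3$ that vanishes near $0$ and equals $r^{-2-\ka}A$ for $r\ge M$. Let $\phi_\flat$ be the forward solution of $\Box\phi_\flat=\chi(v-|x|)b(x)$ on Minkowski space. We write the retarded integral in polar coordinates $x'=r'\om'$. For $t'>r$ the equation $|x-x'|+r'=t'$ has the unique solution
\[
r'=\frac{t'^2-r^2}{2(t'-x\cdot\om')}\ge\frac{t'-r}2,
\]
and there $|x-x'|\,\pa_{r'}(|x-x'|+r')=t'-x\cdot\om'$. Thus
\begin{equation}\label{kirch}
\phi_\flat=-\frac1{4\pi}\int_{\tau'<\tau}\chi(\tau')\int_{\Sp}\frac{r'^2\,b(r'\om')}{t'-x\cdot\om'}\,d\om'\,d\tau',\qquad t'=v-\tau' .
\end{equation}
For $\tau\ge2+2M$ we have $r'\ge M$, and \eqref{kirch} becomes
\begin{equation}\label{conv}
\phi_\flat=\int\chi(\tau')\,U_\ka[A](\tau-\tau',r,\om)\,d\tau' .
\end{equation}

The same computation shows that any source of size $O(\la r\ra^{-2-\ka})$ supported in $\{1\le\tau\le2\}$ produces a solution of size $O(v^{-1}\tau^{-\ka})$. For bounded $\tau$ one uses here that $\la r'\ra^{-\ka}\le r'^{-\ka'}$ with $\ka'=\min\{\ka,\frac12\}$, which makes the $\tau'$ integral converge.

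We now commute with the vector fields $S=v\pa_v+x\cdot\pa_x$ and $L_i=v\pa_i+x_i\pa_v$ of \cite{Kl}. On the support of the source these are combinations of the $Y$ with coefficients in $\cD^0$, so they preserve its size. Hence
\[
|(S,L)^\alpha\phi_\flat|\ls v^{-1}\tau^{-\ka}.
\]
In our coordinates,
\[
\pa_y=\frac r{\tau+2r}(S+\om^iL_i),\qquad\Omega_{ij}=\frac rv(\om_iL_j-\om_jL_i),\qquad\Lambda=S-\pa_y,
\]
and $\pa_\tau=\tau^{-1}\Lambda$ with $\tau^{-1}\ls r/v$. It follows that
\[
|Z^\alpha\phi_\flat|\ls v^{-1}\tau^{-\ka},\qquad|Z^\alpha Y\phi_\flat|\ls rv^{-2}\tau^{-\ka}.
\]
The first bound, together with \eqref{conv} and \eqref{Ubd}, gives \eqref{flat1}. The second gives \eqref{flat2}, since $e=r^{-1}E\phi_\flat$ and $E1=0$.
\end{proof}

\section{The leading term}

Write $\phi\sim U$ if there is $\de'>0$ such that, for every $\nu>0$,
\[
|Z^\alpha(\phi-U)|\ls v^{\nu-1}\tau^{-\ka-\de'},\qquad\tau\ge1,\quad|\alpha|\le m .
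\]

\begin{proposition}\label{linas}
Let $0<\ka\le2$, $\de>0$, $s>m+2+\ell(\ka)$ and $A\in H^s(\Sp)$. Suppose that
\[
f\in\cO^s(\tau^{-1-\de}v^{-\ka}),\qquad\bar f\in r^{-\ka}A+\cO^s(r^{-\ka-\de}).
\]
Then $Gf\sim U_\ka[A]$ if $\ka<2$, and $Gf\sim U_2\bigl[A+2MQ[\bar f]\bigr]$ if $\ka=2$.
\end{proposition}

\begin{proof}
Decrease $\de$ so that $\de<\frac12$ and $\ell(\ka+\de)=\ell(\ka)$, and also $\ka+\de\le2$ if $\ka<2$. By \eqref{sob}, elements of $\cX^{s-\ell(\ka)}_{\ka+\de}$ are then $\sim0$.

\emph{Step 1: $\ka<2$ and $A=0$.} By \eqref{split}, $Gf=G(\chi\bar f)+\pa_\tau Gg$. The two parts of Proposition \ref{almost} place the two terms in $\cX^{s-\ell(\ka)}_{\ka+\de}$.

\emph{Step 2: $\ka=2$ and $A=c_0$ is constant.} We use \eqref{timeint}, in which $\chi u\sim0$. By \eqref{P012}, \eqref{stat2} and \eqref{split},
\[
\tilde g\in-2\chi r^{-1}B+\cO^s(\tau^{-1}v^{-1-\de}).
\]
Apply Lemma \ref{flat} with exponent $1$ and the smooth function $-2B$. It gives $G\tilde g=\phi_\flat+Gg_1$ with $g_1\in\cO^s(\tau^{-1}v^{-1-\de})$. By Proposition \ref{almost} ii), $\pa_\tau Gg_1\in\cX^{s-1}_{2+\de}$. Thus, with $Q=Q[\bar f]$,
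\[
Gf\sim\pa_\tau U_1[-2B]=\pa_\tau\frac{2(c_0+2MQ)}{\tau(\tau+2r)}=U_2[c_0+2MQ].
\]

Steps 1 and 2 apply to $f-f_A$. It remains to treat $f=f_A$.

\emph{Step 3: $A$ is smooth.} We use \eqref{flat2}. If $\ka<2$, then $e\in\cO^s(\tau^{-1}v^{-\ka-\de})$, so $Ge\sim0$ and $Gf_A\sim U_\ka[A]$.

If $\ka=2$, then $r^2\Delta_x\bar\phi_\flat=r^{-2}A$. By \eqref{lap}, $\bar\phi_\flat\in Q_\flat r^{-1}+\cO^{s+2}(r^{-2})$ for some constant $Q_\flat$. Then \eqref{P012} gives
\[
\bar e=(P_0-r^2\Delta_x)\bar\phi_\flat\in-2MQ_\flat r^{-2}+\cO^s(r^{-3}).
\]
Since $P_0\bar\phi_\flat=\bar f_A+\bar e$, taking spherical means as in Lemma \ref{stat} gives $Q_\flat=Q[\bar f_A]+Q[\bar e]$. By Step 2,
\[
Ge\sim U_2\bigl[-2MQ_\flat+2MQ[\bar e]\bigr]=-U_2\bigl[2MQ[\bar f_A]\bigr],
\]
which is the claim.

\emph{Step 4: $A\in H^s$.} Let $\mathcal RA$ be the difference between $Gf_A$ and its claimed profile. It is linear in $A$. Fix $s'$ with $m+2+\ell(\ka)<s'<s$. For $|\alpha|\le m$ we have the two bounds
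\[
|Z^\alpha\mathcal RA|\ls\|A\|_{H^N}v^{\nu-1}\tau^{-\ka-\de},\qquad|Z^\alpha\mathcal RA|\ls\|A\|_{H^{s'}}v^{\nu-1}\tau^{-\ka}.
\]
The first comes from Step 3, and $N$ depends only on $s$ and $m$. The second comes from Proposition \ref{almost} i) and \eqref{Ubd}. At a given time $\tau$, split $A$ into spherical harmonics of degree below and above $\tau^{\de/(2N)}$. Use the first bound for the low part and the second for the high part. This gives $\mathcal RA\sim0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{large}]
Let $w$ and $f$ be as in Proposition \ref{exist}. The difference $\phi-w$ has compact support and is controlled by the local theory, so it suffices to consider $w$. For small data all the bounds below are $O(\varepsilon)$.

Proposition \ref{base}, with $q$ in place of $\ka$, gives $w\in\cO^s(v^{-1}\tau^{-q})$ and the radiation field $\Psi$. By \eqref{moser},
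\[
f\in\cO^s(\tau^{-pq}v^{2-p}),\qquad\text{where }pq>1 .
\]
Fix $m+2+\ell(\ka)<s''<s'<s$. By \eqref{rad} and \eqref{moser}, the difference $F(rw)-F(\Psi)$ lies in $\cO^{s'}(\tau^{-pq})$ and is pointwise $O(v^\nu\tau^{-pq}(\tau/r)^\eta)$. By \eqref{interp} it lies in $\cO^{s''}(\tau^{-pq}(\tau/r)^\de)$ for small $\de>0$. We take $\de<pq-1$, write $\rho^2F(w)=\rho^2r^{-p}F(rw)$, and integrate in $\tau$:
\[
\bar f\in r^{2-p}A_0+\cO^{s''}(r^{2-p-\de}),\qquad A_0=\int F(\Psi)\,d\tau\in H^{s''}(\Sp).
\]
Thus Proposition \ref{linas} applies at regularity $s''$, with $A_0$ if $p\le4$ and with $0$ if $p>4$. We conclude that
\begin{equation}\label{almostas}
w\sim U:=U_\ka[A],\qquad A=\mathbf 1_{p\le4}A_0+\mathbf 1_{p\ge4}\,2MQ[\bar f].
\end{equation}

We must still remove the factor $v^\nu$. Let $N$ be large. In the region $r\le r_+\tau^N$ we have $v^\nu\ls\tau^{N\nu}$, so \eqref{mainas} follows there by taking $\nu$ small. For $r\ge r_+\tau^N$, \eqref{rad} and \eqref{Urad} show that $Z^\alpha(r(w-U))$ differs from its limit as $r\to\infty$ by
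\[
O\bigl(v^\nu(\tau/r)^\eta\bigr)=O(\tau^{-3}),
\]
provided $N$ was chosen large in terms of $\eta$. It therefore differs by $O(\tau^{-3})$ from its value at $r=r_+\tau^N$. This proves \eqref{mainas}, and \eqref{mainbd} follows from \eqref{Ubd}.

If $p\ge4$, then $G\tilde g$ in \eqref{timeint} tends to $0$ as $\tau\to\infty$, so $\bar w=G_0\bar f$. Multiply by $r$ and let $r\to\infty$. By \eqref{mainbd} and \eqref{stat1},
\begin{equation}\label{charge}
\int\Psi(\tau,\om)\,d\tau=Q[\bar f]\qquad\text{for all }\om .
\end{equation}
Hence the function $A$ in \eqref{almostas} is the one in \eqref{Adef}.

For the last assertion of Theorem \ref{large} we quote \cite[Theorem 1]{MWY}. Under the stated hypotheses the solution is global and satisfies $|\phi|\le C_q(rv)^{-1/2}\la\tau\ra^{-q}$ for every $q<\frac12$. This implies \eqref{apriori}. A bounded solution with smooth data lies in $H^{s+1}_{loc}$, by the energy and composition estimates.
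\end{proof}

\section{Sharpness}

We now prove Theorem \ref{sharp}. For data $h=(\phi_0,\phi_1)\in\mathcal B$, denote by $f[h]$, $\Psi[h]$ and $c[h]$ the objects constructed above. For $p\ge4$ let $Q(h)=Q[\overline{f[h]}]$. The subscript $lin$ marks the same objects for $F=0$, for which \eqref{mainbd} with $\ka=2$ and \eqref{charge} hold by the same proof.

The local theory, \eqref{lin} and \eqref{nonlin} show that $h\mapsto w$ is Lipschitz into $X^1$, and that
\[
\|f[h]-f[h']-f_{lin}[h-h']\|_{N^1}\ls\varepsilon_0^{p-1}\|h-h'\| .
\]
By \eqref{rad}, $f\mapsto\tau^{q-\nu}\Psi$ is a bounded linear map from $N^1$ to $L^2(d\log\tau\,d\om)$ and from $N^s$ to $L^\infty$. Since $pq>1$, the maps
\begin{equation}\label{lip}
h\mapsto\tau^{q-\nu}(\Psi[h]-\Psi_{lin}[h])\in L^2,\qquad h\mapsto\iint F(\Psi[h])\,d\tau\,d\om
\end{equation}
have Lipschitz constants $O(\varepsilon_0^{p-1})$. For $p\ge4$ the same is true of $Q-Q_{lin}$, because $r^3\tau(v^{1-\eta_0}\tau^q)^{-p}$ is then square integrable for $d\log\tau\,dy$ on $\{\tau\geq1\}$. In particular $c$ is continuous, and $\{c\ne0\}$ is open.

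Fix data $h_0=(0,\phi_1)$, where $\phi_1\ge0$ is smooth, nonzero, and compactly supported in $\{r>r_+\}$. Apply the divergence theorem to $\nabla((1-\chi_0)\phi_{lin})$ in $\{\at\ge0,\ r\ge r_+\}$. The horizon term is the integral of a derivative along the generators, and it vanishes because $\phi_0=0$. We obtain
\[
Q_0:=Q_{lin}(h_0)=\frac1{4\pi}\int_{\at=0}\phi_1\,d\Sigma>0 .
\]
By \eqref{charge}, the radiation field $\Psi_0=\Psi_{lin}[h_0]$ has $\int\Psi_0\,d\tau=Q_0$. We distinguish four cases.

(i) $p\ge4$. By \eqref{almostas}, the function $c+8MQ_{lin}$ has Lipschitz constant $O(\varepsilon_0^{p-1})$. So for small $\varepsilon_0$, $c$ is strictly monotone on each segment in $\mathcal B$ parallel to $h_0$. It vanishes at most once on such a segment, and $\{c\ne0\}$ is dense.

(ii) $p<4$ and $F=\pm|z|^p$. Here $c=0$ only if $\Psi\equiv0$. By \eqref{lip}, and since $\Psi_0\not\equiv0$, the map $h\mapsto\Psi[h]$ is injective on each segment parallel to $h_0$. Density follows as before.

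(iii) $p<4$ and $F=\pm|z|^{p-1}z$. Let $\phi_{lin}$ be the linear solution with data $h_0$. Then $\int_0^L\phi_{lin}(\at+t',\cdot)\,dt'$ is a linear solution with smooth compactly supported data $h_L$. Its radiation field is
\[
\Psi_L(\tau,\om)=\int_\tau^{\tau+L}\Psi_0(\tau',\om)\,d\tau' .
\]
This is bounded, vanishes for $\tau<-L$, and is $O(\la\tau\ra^{-1})$ for $\tau>0$. It tends to $Q_0$ when $L\to\infty$ with $\tau/L\in(-1,0)$ fixed. Thus
\[
\frac1L\iint F(\Psi_L)\,d\tau\,d\om\longrightarrow4\pi F(Q_0)\ne0 .
\]
Fix $L$ such that the integral is nonzero, and take $R_1$ so large that $h_L$ is supported in $\{r\le R_1\}$. Changing $R_1$ only translates $\tau$ near null infinity. We apply \eqref{lip} on a ball of radius comparable to $\lambda$ and use the homogeneity of $F$. As $\lambda\to0^+$,
\[
\lambda^{-p}c[\lambda h_L]\longrightarrow-\frac{2^\ka}{4\pi}\iint F(\Psi_L)\,d\tau\,d\om\ne0 .
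\]
Hence $\{c\ne0\}$ contains arbitrarily small data.

(iv) $F=\pm z^3$. Since $H^s$ is an algebra, the local solution and the solution of \eqref{fix} are fixed points of polynomial contractions, in $H^{s+1}$ and $X^s$ respectively. They depend analytically on $h$, and so does $c$. By (iii), $c$ is not identically zero on the connected set $\mathcal B$. Its zero set therefore has empty interior.

This completes the proof of Theorem \ref{sharp}. \qed

\end{document}
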